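\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\def\R{\mathbb{R}}

\title{A Telescoping Proof of the Ordering Inequality\\
for Symmetric Submodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric submodular function can be minimized over the nonempty proper
subsets by repeatedly ordering the ground set and merging the last two
elements. Iwata and Konno (2026) proved an inequality for $\alpha$-orderings
that contains both the pendent-pair theorem of Queyranne (1998) and the
flat-pair theorem of Nagamochi (2010).

In this note, we prove their inequality, for every real $\alpha$, by summing
one comparison of marginal values along the ordering. The proof needs no
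induction on the ground set, no case distinction, and no auxiliary set
function. It also shows that the minimum in the inequality can be replaced by
the term for the first element of the set.
\end{abstract}

\section{Introduction}
Let $V$ be a finite set with $n\ge 2$ elements. We abbreviate $S\cup\{u\}$ to
$S+u$ and $f(\{u\})$ to $f(u)$. A function $f:2^V\to\R$ is \emph{submodular}
if $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all $A,B\subseteq V$. Taking
$A=S+u$ and $B=T$ gives the only form of this property that we need:
\begin{equation}\label{eq:sub}
  f(S+u)-f(S)\ \ge\ f(T+u)-f(T)
  \qquad (S\subseteq T\subseteq V,\ u\in V\setminus T).
\end{equation}
The function is \emph{symmetric} if $f(A)=f(V\setminus A)$ for all
$A\subseteq V$. A \emph{nontrivial minimizer} is a set that minimizes $f$ among
the nonempty proper subsets of $V$. For the cut function of an undirected
graph, it is a side of a minimum cut.

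Nagamochi and Ibaraki~\cite{NI} found minimum cuts by means of the maximum
adjacency ordering, and shorter analyses are due to Frank~\cite{Frank} and to
Stoer and Wagner~\cite{SW}. Queyranne~\cite{Q} carried the method over to all
symmetric submodular functions, where it takes $O(n^3)$ oracle calls.
Nagamochi~\cite{N} reached the same bound with the minimum degree ordering.
Recently, Iwata and Konno~\cite{IK} placed both orderings in the family of
\emph{$\alpha$-orderings} and proved one inequality for the whole family
(Theorem~\ref{th:IK} below). The member with $\alpha=0$, their minimum capacity
ordering, has since been used by Fox and Woodruff~\cite{FW} for minimization
with a comparison oracle.

The aim of this note is a simpler proof of that inequality. The idea is to
build the two sides of a cut one element at a time, and to compare the step
that follows $v_i$ on its own side with the step that follows $v_i$ in the
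whole ordering. If the cut separates the last two elements, then this
comparison is one-to-one, and its sum is the inequality
(Theorem~\ref{th:main}).

Section~\ref{sec:prel} states the theorem of Iwata and Konno and discusses the
earlier proofs, of which the closest to ours is an argument of Xu~\cite{Xu} for
$\alpha=-1$. Section~\ref{sec:proof} contains the proof. In
Section~\ref{sec:pairs}, we read off the known consequences for special pairs
and for minimization.

\section{$\alpha$-Orderings and the Iwata--Konno Inequality}\label{sec:prel}
In this section, we recall the statement to be proved and what is known about
its proof. For an ordering $(v_1,\ldots,v_n)$ of $V$, write
$V_i:=\{v_1,\ldots,v_i\}$, so that $V_0=\varnothing$. The words ``first'' and
``next'' refer to this ordering. A set \emph{separates} two elements if it
contains exactly one of them.

\begin{definition}[$\alpha$-Ordering~\cite{IK}]
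Let $\alpha\in\R$. An ordering $(v_1,\ldots,v_n)$ is an $\alpha$-ordering for
$f$ if
\begin{equation}\label{eq:rule}
  f(V_i+u)+\alpha f(u)\ \ge\ f(V_{i+1})+\alpha f(v_{i+1})
  \qquad (0\le i<n,\ u\in V\setminus V_i).
\end{equation}
\end{definition}

The values $\alpha=-1$, $0$, and $1$ give the maximum adjacency, minimum
capacity, and minimum degree orderings, respectively.

\begin{theorem}[Iwata and Konno~{\cite[Theorem~5]{IK}}]\label{th:IK}
Let $f:2^V\to\R$ be symmetric and submodular, let $\alpha\in\R$, and let
$(v_1,\ldots,v_n)$ be an $\alpha$-ordering for $f$. Then every $X\subseteq V$
that separates $v_{n-1}$ and $v_n$ satisfies
\[
  2f(X)\ \ge\ \min_{z\in X}\,\bigl[(1+\alpha)f(z)\bigr]+(1-\alpha)f(v_n).
\]
\end{theorem}

The proof in~\cite{IK} has three stages. It treats $\alpha=0$ for general
submodular functions by induction on $n$, passing to a contracted function and
distinguishing whether $v_1\in X$. It then shows that an $\alpha$-ordering for
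$f$ is a $0$-ordering for a second auxiliary function. Finally, it translates
the inequality for that function back to $f$.

The case $\alpha=-1$ has further proofs by Fujishige~\cite{Fuj},
Rizzi~\cite{Rizzi}, and Xu~\cite[Lemma~3.1]{Xu}. Refining Queyranne's
induction, Xu assigns weights to the elements, defines a family of slack
functions, proves inductively that they are nonnegative, and adds two of them.
His induction step applies submodularity and then the ordering rule at the
prefix that ends with the last element of a set. For $\alpha=-1$ and $i\ge1$,
this is our inequality~\eqref{eq:step}, so we claim no new idea for that case.
Comparing marginal values with those along a chain of prefixes goes back to the
greedy algorithm of Edmonds~\cite{Edmonds}. Our contribution is the observation
that these comparisons, matched up directly and with one more at $i=0$, add up
to the theorem for every $\alpha$. This replaces all three stages
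of~\cite{IK}, and it needs neither weights nor slack functions.

\section{A Telescoping Proof}\label{sec:proof}
In this section, we prove a slightly stronger form of Theorem~\ref{th:IK},
using only \eqref{eq:sub} and \eqref{eq:rule}.

\begin{theorem}\label{th:main}
Let $f:2^V\to\R$ be submodular, let $\alpha\in\R$, and let $(v_1,\ldots,v_n)$
be an $\alpha$-ordering for $f$. If $X\subseteq V$ separates $v_{n-1}$ and
$v_n$, and $x$ is the first element of $X$, then
\begin{equation}\label{eq:main}
  f(X)+f(V\setminus X)\ \ge\ (1+\alpha)f(x)+f(V_{n-1})-\alpha f(v_n).
\end{equation}
\end{theorem}

\begin{proof}
Call $X$ and $Y:=V\setminus X$ the two sides. For $1\le i\le n-2$, let $S_i$ be
the part of $V_i$ on the side of $v_i$, and let $u_i$ be the next element after
$v_i$ on that side. It exists because each side contains $v_{n-1}$ or $v_n$.
Let $S_0:=\varnothing$, and let $u_0$ be the first element of $Y$.

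For $0\le i\le n-2$, we have $S_i\subseteq V_i$ and $u_i\notin V_i$. Hence
\eqref{eq:sub} and then \eqref{eq:rule} give
\begin{equation}\label{eq:step}
\begin{aligned}
  f(S_i+u_i)-f(S_i)+\alpha f(u_i)
  &\ \ge\ f(V_i+u_i)-f(V_i)+\alpha f(u_i)\\
  &\ \ge\ f(V_{i+1})-f(V_i)+\alpha f(v_{i+1}).
\end{aligned}
\end{equation}
The additions $S_i\to S_i+u_i$ are exactly the $n-1$ steps that build $X$ from
$\{x\}$ and $Y$ from $\varnothing$ in the given order; they add each element
other than $x$ once. The sum of \eqref{eq:step} over $i$ therefore telescopes
to
\[
  f(X)-f(x)+f(Y)-f(\varnothing)+\alpha\sum_{v\ne x}f(v)
  \ \ge\ f(V_{n-1})-f(\varnothing)+\alpha\sum_{v\ne v_n}f(v).
\]
Cancelling the common terms leaves \eqref{eq:main}.
\end{proof}

For symmetric $f$, we have $f(V\setminus X)=f(X)$ and $f(V_{n-1})=f(v_n)$, so
\eqref{eq:main} reads
\begin{equation}\label{eq:sym}
  2f(X)\ \ge\ (1+\alpha)f(x)+(1-\alpha)f(v_n).
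\end{equation}
Since $x\in X$, this proves Theorem~\ref{th:IK}. The case $\alpha=0$ of
\eqref{eq:main} likewise gives the inequality for nonsymmetric functions
in~\cite[Lemma~1]{IK}.

As an illustration, take $n=6$ and $X=\{v_2,v_3,v_6\}$. The numbers on the
arrows below are the indices $i$ of the steps, and each of $0,\ldots,4$ occurs
once:
\[
  \{v_2\}\xrightarrow{\ 2\ }\{v_2,v_3\}\xrightarrow{\ 3\ }X,
  \qquad\qquad
  \varnothing\xrightarrow{\ 0\ }\{v_1\}\xrightarrow{\ 1\ }\{v_1,v_4\}
  \xrightarrow{\ 4\ }Y.
\]

Note that the rule for choosing $v_1$ enters only through \eqref{eq:step} with
$i=0$, which is an identity when $v_1\notin X$. For such $X$,
Theorem~\ref{th:main} thus remains true if $v_1$ is prescribed arbitrarily and
\eqref{eq:rule} is required only for $i\ge1$. For $\alpha=0$, these are the
rooted orderings of Fox and Woodruff~\cite{FW}, who analyze them by a reduction
to~\cite[Lemma~1]{IK}.

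\section{Pendent, Flat, and Contractible Pairs}\label{sec:pairs}
In this section, we derive for completeness the other main results
of~\cite{IK}, together with the theorems of Queyranne and Nagamochi.

\begin{definition}[Special Pairs]
Let $u,v\in V$ be distinct. The pair $(u,v)$ is pendent, flat, or contractible
if every set $X$ that separates $u$ and $v$ satisfies, respectively,
\[
  f(X)\ge f(v),\qquad f(X)\ge\min_{z\in X}f(z),\qquad\text{or}\qquad
  f(X)\ge\min_{z\in V}f(z).
\]
\end{definition}

\begin{corollary}[\cite{IK,N,Q}]\label{cor:pairs}
Let $(v_1,\ldots,v_n)$ be an $\alpha$-ordering for a symmetric submodular
function. Then $(v_{n-1},v_n)$ is pendent if $\alpha=-1$, flat if $\alpha=1$,
and contractible if $-1\le\alpha\le1$.
\end{corollary}

\begin{proof}
For $-1\le\alpha\le1$, inequality \eqref{eq:sym} bounds $f(X)$ from below by a
convex combination of $f(x)$ and $f(v_n)$. This combination equals $f(v_n)$ at
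$\alpha=-1$ and $f(x)$ at $\alpha=1$.
\end{proof}

The resulting algorithm starts from the partition of $V$ into singletons. By
taking unions of blocks, $f$ induces a symmetric submodular function on the set
of blocks. While there are at least three blocks, the algorithm computes an
$\alpha$-ordering for this function and merges the last two blocks. It returns
a block of least value among all those that have appeared.

\begin{corollary}[\cite{IK}]
For symmetric submodular $f$ and $-1\le\alpha\le1$, this algorithm finds a
nontrivial minimizer with $O(n^3)$ oracle calls.
\end{corollary}

\begin{proof}
Every block is a nonempty proper subset of $V$. Let $X$ be a nontrivial
minimizer. If no merge joins a block inside $X$ to a block outside $X$, then
$X$ is one of the two final blocks. Otherwise, just before the first such
merge, $X$ is a union of blocks that separates the last two, and
Corollary~\ref{cor:pairs} gives a block $B$ with $f(B)\le f(X)$. There are
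$n-2$ orderings, and each is computed greedily from \eqref{eq:rule} with
$O(n^2)$ oracle calls.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Edmonds}
J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In
\emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon
and Breach, 1970.

\bibitem{FW}
J.~Fox and D.~P. Woodruff. Symmetric submodular minimization from comparisons.
arXiv:2610.10518, 2026.

\bibitem{Frank}
A.~Frank. On the edge-connectivity algorithm of Nagamochi and Ibaraki.
Laboratoire Artemis, IMAG, Universit\'e J.~Fourier, Grenoble, 1994.

\bibitem{Fuj}
S.~Fujishige. Another simple proof of the validity of Nagamochi and Ibaraki's
min-cut algorithm and Queyranne's extension to symmetric submodular function
minimization. \emph{Journal of the Operations Research Society of Japan},
41:626--628, 1998.

\bibitem{IK}
S.~Iwata and H.~Konno. A unified approach to minimizing symmetric submodular
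functions. arXiv:2605.01473, 2026.

\bibitem{N}
H.~Nagamochi. Minimum degree orderings. \emph{Algorithmica}, 56:17--34, 2010.

\bibitem{NI}
H.~Nagamochi and T.~Ibaraki. Computing edge-connectivity in multigraphs and
capacitated graphs. \emph{SIAM Journal on Discrete Mathematics}, 5:54--66,
1992.

\bibitem{Q}
M.~Queyranne. Minimizing symmetric submodular functions. \emph{Mathematical
Programming}, 82:3--12, 1998.

\bibitem{Rizzi}
R.~Rizzi. On minimizing symmetric set functions. \emph{Combinatorica},
20:445--450, 2000.

\bibitem{SW}
M.~Stoer and F.~Wagner. A simple min-cut algorithm. \emph{Journal of the ACM},
44:585--591, 1997.

\bibitem{Xu}
C.~Xu. All minimum cuts of symmetric submodular functions. arXiv:2611.08253,
2026.
\end{thebibliography}

\end{document}
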